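\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dH}{d^{\mathcal{H}}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short proof of the structure equation\\ for loop bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop bundles, introduced by Grigorian, are a non-associative generalization of
$G_{2}$-structures. Their torsion is tied to the curvature of a principal
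connection by a structure equation, which comes in two forms. We derive both
forms from the definitions, using Cartan's formula and the product rule. The
proof needs neither loop exponentials nor any property of pseudoautomorphisms,
so it applies to every smooth action of a Lie group on a smooth loop. It also
corrects a sign in the second form. We then obtain the fundamental theorem of
calculus for loops as the flat case of the same equation.
\end{abstract}

\tableofcontents

\section{Introduction}

The torsion of a $G_{2}$-structure determines part of its Riemann curvature,
through the $G_{2}$ Bianchi identity \cite{Karigiannis}. Grigorian expressed
this identity in terms of octonions \cite{Octobundle}, and then showed in
\cite{Loops} that it survives when the unit octonions are replaced by any
smooth loop $\LL$. The data are a principal bundle $\cP$ whose structure group
acts on $\LL$ by pseudoautomorphism pairs, an equivariant map $s:\cP\to\LL$,
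and a connection $\omega$ with curvature $F$. These define a torsion $1$-form
$T$ with values in $\fl=T_{1}\LL$, and a map $\varphi_{s}$ that turns $\omega$
and $F$ into $\fl$-valued forms $\hat{\omega}$ and $\hat{F}$. The main theorem
of that paper \cite[Theorem 4.19]{Loops} is the structure equation, in the two
forms
\begin{align}
\hat{F}&=\dH T-\tfrac12[T,T]^{(s)},  \label{intro1}\\
d\hat{\omega}+\tfrac12[\hat{\omega},\hat{\omega}]^{(s)}
&=\hat{F}+\dH\varphi_{s}\wedge\omega.  \label{intro2}
\end{align}
All references to \cite{Loops} are to the arXiv version of August 2020. There
the last term of (\ref{intro2}) is printed with the opposite sign; see Remark
\ref{remSign}.

Our aim is a shorter proof of this theorem. The original argument has two
stages. The first introduces an exponential map at each point of $\LL$, uses it
to compute brackets of vector fields, and so obtains a Maurer-Cartan equation,
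from which (\ref{intro1}) follows. The second passes from (\ref{intro1}) to
(\ref{intro2}) using the equivariance of $T$ and a formula for
$\dH\varphi_{s}$. That formula rests on the rules for differentiating quotients,
a second-derivative expression for the bracket, and a computation of the
infinitesimal action of pseudoautomorphisms
\cite[Lemma A.1 and Theorems 3.7, 3.30, 4.11]{Loops}. In the later papers
\cite{Coulomb,Parallel} the bracket is defined by vector fields. This makes the
Maurer-Cartan equation immediate, and leaves the comparison with the product as
a separate computation. For $H$-structures on Riemannian manifolds, an analog of
(\ref{intro1}) is derived in \cite[Section 1.5]{FLMS} from the splitting
$\mathfrak{so}(n)=\mathfrak{h}\oplus\mathfrak{m}$. That argument is for a
homogeneous fiber, whereas the action on $\LL$ need not be transitive.

In Section \ref{sectLoop} we fix notation. In Section \ref{sectSmooth} we obtain
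the Maurer-Cartan equation \cite[Theorem 3.10]{Loops} by applying Cartan's
formula to left translations. This is a familiar argument for Lie groups. It
carries over to loops because Cartan's formula holds for families of maps that
are not flows, and it identifies the two definitions of the bracket at the same
time.

In Section \ref{sectBundle} we prove the main theorem, with the two equations
taken in the opposite order. Along the fibers of $\cP$, equation (\ref{intro2})
is the Maurer-Cartan equation. When one argument is horizontal, it is the
product rule for $\hat{\omega}=\varphi_{s}(\omega)$. Its horizontal part is then
(\ref{intro1}). The derivative $\dH\varphi_{s}$ never has to be computed, so the
second stage above disappears, together with the results that support it. The
decomposition (\ref{split}) and the final passage to horizontal parts are taken
from \cite{Loops}. Testing an identity on vertical and horizontal vectors is the
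classical way to prove the structure equation of a connection
\cite[Chapter II]{KN}.

Finally, Section \ref{sectDarboux} treats the loop version of the fundamental
theorem of calculus \cite[Theorem 3.58]{Loops}. It was originally proved by a
separate argument, in which a distribution is constructed and shown to be
involutive. We deduce it from (\ref{intro1}) by taking the right nucleus as the
structure group.

No result of \cite{Loops} is assumed. The only facts we quote are standard
properties of principal connections, which are stated where they are used.

\section{Loops}
\label{sectLoop}

The definitions in this paper follow \cite{Loops}.

\begin{definition}
A \emph{loop} is a set $\LL$ with a product and a two-sided identity $1$, such
that all translations $L_{q}:x\mapsto qx$ and $R_{q}:x\mapsto xq$ are
bijective. We write $x/q=R_{q}^{-1}(x)$, and $x\cdot yq$ for $x(yq)$.
\end{definition}

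Each $q\in\LL$ gives a modified product $x\circ_{q}y=(x\cdot yq)/q$. The
conjugate $\Ad_{x}^{(q)}(y)$ of $y$ by $x$ for this product is the solution $z$
of $z\circ_{q}x=x\circ_{q}y$, that is, of $z\cdot xq=x\cdot yq$. Thus
\begin{equation}
\Ad_{x}^{(q)}=R_{xq}^{-1}\circ L_{x}\circ R_{q}.  \label{Ad}
\end{equation}
This bijection fixes $1$. We abbreviate $\Ad_{x}^{(1)}$ to $\Ad_{x}$.

\begin{definition}
A group $\Psi$ acting on the set $\LL$ acts by \emph{pseudoautomorphism pairs}
if for all $h\in\Psi$ and $x,q\in\LL$,
\begin{equation}
h(xq)=h'(x)h(q),\qquad\text{where } h'(x)=h(x)/h(1).  \label{pseudo}
\end{equation}
The maps $h'$ then form a second action, which fixes $1$ and is called the
\emph{partial action}.
\end{definition}

Property (\ref{pseudo}) will not be used until after the main theorem.

\section{Smooth loops}
\label{sectSmooth}

From now on $\LL$ is a \emph{smooth loop}: a finite-dimensional manifold with a
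loop structure whose product and two divisions are smooth. All maps and actions
are smooth.

\subsection{Tangent algebra}

\begin{definition}
Let $\fl=T_{1}\LL$. The \emph{Maurer-Cartan form}
$\theta\in\Omega^{1}(\LL,\fl)$ is $\theta_{q}=(R_{q}^{-1})_{\ast}$. The
\emph{Darboux derivative} of a map $s$ from a manifold to $\LL$ is
$\theta_{s}=s^{\ast}\theta$. The \emph{bracket at} $q\in\LL$ of
$\xi,\eta\in\fl$ is
\begin{equation}
[\xi,\eta]^{(q)}=\frac{d}{dt}\Big|_{t=0}\big(\Ad_{x(t)}^{(q)}\big)_{\ast}\eta,
\label{bracket}
\end{equation}
where $x(t)$ is any curve with $x(0)=1$ and $\dot{x}(0)=\xi$.
\end{definition}

For a map $s$ into $\LL$, the symbol $[\cdot,\cdot]^{(s)}$ means the bracket at
the value of $s$. On $\fl$-valued $1$-forms we put
\[
[\alpha,\beta]^{(s)}(X,Y)=[\alpha(X),\beta(Y)]^{(s)}-[\alpha(Y),\beta(X)]^{(s)},
\]
and our convention for $d$ is $d\beta(X,Y)=X\beta(Y)-Y\beta(X)-\beta([X,Y])$.

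\subsection{Structural equation}

Let $\Phi_{t}$ be a smooth family of maps of a manifold to itself, with
$\Phi_{0}=\mathrm{id}$ and with velocity field $V$ at $t=0$. \emph{Cartan's
formula} for a $1$-form $\beta$ states that
\begin{equation}
\frac{d}{dt}\Big|_{t=0}\Phi_{t}^{\ast}\beta=d(\beta(V))+d\beta(V,\cdot).
\label{cartan}
\end{equation}
The family need not be a flow: locally $\beta$ is a sum of terms $u\,dv$, and
for such a term both sides equal $(Vu)\,dv+u\,d(Vv)$.

\begin{theorem}
\label{thmMC}
For $X,Y\in T_{q}\LL$ we have $d\theta(X,Y)=[\theta(X),\theta(Y)]^{(q)}$.
Consequently the bracket is skew-symmetric, and every map $s$ into $\LL$
satisfies
\begin{equation}
d\theta_{s}=\tfrac12[\theta_{s},\theta_{s}]^{(s)}.  \label{MC}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{Ad}),
\begin{equation}
(L_{x}^{\ast}\theta)_{q}=(R_{xq}^{-1}\circ L_{x})_{\ast}
=\big(\Ad_{x}^{(q)}\big)_{\ast}\circ\theta_{q}.  \label{left}
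\end{equation}
Let $x(t)$ be a curve through $1$ with velocity $\xi=\theta(X)$. The velocity
field $V$ of $L_{x(t)}$ has $\theta(V)=\xi$ everywhere, so $V_{q}=X$ and
$d(\theta(V))=0$. Differentiating (\ref{left}) along $x(t)$, using
(\ref{cartan}) on the left and (\ref{bracket}) on the right, gives
$d\theta(X,\cdot)=[\xi,\theta(\cdot)]^{(q)}$. Pulling back by $s$ gives
(\ref{MC}).
\end{proof}

\begin{remark}
Let $\rho(\xi)$ be the vector field with $\theta(\rho(\xi))=\xi$. Theorem
\ref{thmMC} gives $[\xi,\eta]^{(q)}=-\theta_{q}([\rho(\xi),\rho(\eta)])$, which
is the other description of the bracket in \cite[Definition 3.5]{Loops} and the
definition in \cite{Coulomb,Parallel}. The mirror image of (\ref{left}), with
left and right exchanged, appears in Nesterov's work
\cite[Section 2.1]{Nesterov}.
\end{remark}

\section{Loop bundles}
\label{sectBundle}

Let $\Psi$ be a Lie group with Lie algebra $\fp$, acting on the manifold $\LL$
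from the left. For $q\in\LL$, define the linear map $\varphi_{q}:\fp\to\fl$ by
\begin{equation}
\varphi_{q}(\gamma)=\frac{d}{dt}\Big|_{t=0}\big(\exp(t\gamma)(q)\big)/q.
\label{phi}
\end{equation}
Let $\pi:\cP\to M$ be a principal $\Psi$-bundle, and let $s:\cP\to\LL$ be
equivariant, meaning that $s(ph)=h^{-1}(s(p))$. Then $\varphi_{s}$ is a function
on $\cP$ with values in $\mathrm{Hom}(\fp,\fl)$. When $\Psi$ acts by
pseudoautomorphism pairs, $(\LL,\Psi,\cP,s)$ is a \emph{loop bundle structure}
in the sense of \cite{Loops}. We allow any action.

\subsection{Connections and torsion}

Fix a connection form $\omega\in\Omega^{1}(\cP,\fp)$. For a vector-valued form
$\beta$ on $\cP$, let $\dH\beta$ be $d\beta$ evaluated on the horizontal parts
of its arguments. The curvature is
$F=\dH\omega=d\omega+\frac12[\omega,\omega]_{\fp}$
\cite[Chapter II, Theorem 5.2]{KN}. In particular,
\begin{equation}
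F(X,\cdot)=d\omega(X,\cdot)\qquad\text{if $X$ is horizontal.}  \label{F}
\end{equation}

\begin{definition}
The \emph{torsion} of $(s,\omega)$ is
$T=\theta_{s}\circ\mathrm{proj}_{\mathcal{H}}$, where
$\mathrm{proj}_{\mathcal{H}}$ is the horizontal projection. We also set
$\hat{\omega}=\varphi_{s}(\omega)$ and $\hat{F}=\varphi_{s}(F)$.
\end{definition}

Differentiating $s(p\exp t\gamma)=\exp(-t\gamma)(s(p))$ at $t=0$ shows that
$\theta_{s}=-\hat{\omega}$ on vertical vectors. Since $T$ vanishes on vertical
vectors and $\hat{\omega}$ on horizontal ones,
\begin{equation}
\theta_{s}=T-\hat{\omega}.  \label{split}
\end{equation}

\subsection{Curvature}

We can now prove the main theorem.

\begin{theorem}
\label{thmMain}
For any smooth action of $\Psi$ on $\LL$, and in particular for any loop bundle
structure,
\begin{align}
\hat{F}&=\dH T-\tfrac12[T,T]^{(s)},  \label{main1}\\
d\hat{\omega}+\tfrac12[\hat{\omega},\hat{\omega}]^{(s)}
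&=\hat{F}+\dH\varphi_{s}\wedge\omega,  \label{main2}
\end{align}
where
$(\dH\varphi_{s}\wedge\omega)(X,Y)
=(\dH_{X}\varphi_{s})(\omega(Y))-(\dH_{Y}\varphi_{s})(\omega(X))$.
\end{theorem}

\begin{proof}
Both sides of (\ref{main2}) are $2$-forms, so it suffices to compare them on the
fibers of $\cP$ and on pairs $(X,Y)$ with $X$ horizontal.

On a fiber $\hat{\omega}=-\theta_{s}$, so the left side vanishes by (\ref{MC}).
The right side vanishes because $F$ and $\dH\varphi_{s}$ are horizontal.

If $X$ is horizontal, then $\omega(X)=0$, so the bracket term vanishes. The
product rule for $\hat{\omega}=\varphi_{s}(\omega)$ and (\ref{F}) give
\[
d\hat{\omega}(X,Y)=(d_{X}\varphi_{s})(\omega(Y))+\varphi_{s}(d\omega(X,Y))
=(\dH\varphi_{s}\wedge\omega)(X,Y)+\hat{F}(X,Y).
\]
This proves (\ref{main2}).

If $Y$ is horizontal too, the same line together with (\ref{split}) and
(\ref{MC}) gives
\[
\hat{F}(X,Y)=d\hat{\omega}(X,Y)=dT(X,Y)-[T(X),T(Y)]^{(s)}.
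\]
All three terms of (\ref{main1}) are horizontal forms, so this proves
(\ref{main1}).
\end{proof}

\medskip

The rest of the paper draws consequences. For a loop bundle structure, the two
facts that were used to prove (\ref{main2}) in \cite{Loops} can now be used to
rewrite it, and Cartan's formula supplies them quickly. In this case $\Psi$ acts
on $\fl$ by the maps $h'_{\ast}$. We write $\gamma\cdot\xi$ for the induced
action of $\fp$, and set
$(\omega\,\dot{\wedge}\,T)(X,Y)=\omega(X)\cdot T(Y)-\omega(Y)\cdot T(X)$.

\begin{corollary}
\label{corPseudo}
If $\Psi$ acts by pseudoautomorphism pairs, then $T$ is equivariant, and
\begin{align}
(\dH\varphi_{s})(\gamma)&=\gamma\cdot T-[\varphi_{s}(\gamma),T]^{(s)}
\qquad(\gamma\in\fp),  \label{dphi}\\
d\hat{\omega}+\tfrac12[\hat{\omega},\hat{\omega}]^{(s)}
&=\hat{F}-\omega\,\dot{\wedge}\,T+[\hat{\omega},T]^{(s)}.  \label{expanded}
\end{align}
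\end{corollary}

\begin{proof}
Equation (\ref{pseudo}) says that $h\circ R_{q}=R_{h(q)}\circ h'$, so
$h^{\ast}\theta=h'_{\ast}\circ\theta$. Hence $\theta_{s}$ is equivariant, and so
is its horizontal part $T$. The velocity field $V$ of $h=\exp(t\gamma)$ has
$\theta_{q}(V)=\varphi_{q}(\gamma)$. Differentiate
$h^{\ast}\theta=h'_{\ast}\circ\theta$ in $t$, using (\ref{cartan}) and Theorem
\ref{thmMC}, and pull back by $s$:
\[
d(\varphi_{s}(\gamma))+[\varphi_{s}(\gamma),\theta_{s}]^{(s)}
=\gamma\cdot\theta_{s}.
\]
The horizontal part of this is (\ref{dphi}). Substituting it in (\ref{main2})
gives (\ref{expanded}).
\end{proof}

\begin{remark}
\label{remSign}
In \cite[Theorem 4.19]{Loops}, the right side of (\ref{main2}) is printed as
$\hat{F}-\dH\varphi_{s}\wedge\omega$, with the same convention for the wedge
product as ours. The last display of the proof given there, combined with
(\ref{main1}), is exactly (\ref{expanded}). So the difference is a slip of sign
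in the final substitution. The next example shows that the term in question can
be nonzero, so that only the plus sign is valid.
\end{remark}

\begin{example}
Let $\LL=\Psi=Sp(1)$ be the unit quaternions, with $h(q)=qh^{-1}$, so that
$\varphi_{q}(\gamma)=-q\gamma q^{-1}$. On $\cP=\mathbb{R}\times Sp(1)$ take
$\omega=h^{-1}dh$ and $s(t,h)=e^{it}h$. Then $F=0$ and
$\hat{\omega}=-e^{it}(dh\,h^{-1})e^{-it}$. At the point $(0,1)$, for
$X=\partial_{t}$ and $Y=j$, the bracket term vanishes and
\[
d\hat{\omega}(X,Y)=-(ij-ji)=-2k=(\dH\varphi_{s}\wedge\omega)(X,Y).
\]
These values are unchanged if the structure group is extended to the group of
all pseudoautomorphism pairs.
\end{example}

\subsection{Darboux derivative}
\label{sectDarboux}

The \emph{right nucleus} $\cN$ consists of those $n\in\LL$ with
$xq\cdot n=x\cdot qn$ for all $x,q$. Equivalently, $R_{n}$ commutes with all
left translations. The bijections $g$ with this property form a group, and each
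of them equals $R_{g(1)}$. As $R_{mn}=R_{n}\circ R_{m}$ for $m,n\in\cN$, it
follows that $\cN$ is a group. The statement below presupposes, as in
\cite{Loops}, that $\cN$ is a submanifold of $\LL$. It is then a Lie group, with
Lie algebra $\fn=T_{1}\cN\subset\fl$.

We use one more fact about connections: over a connected and simply-connected
base, a principal bundle with a flat connection is isomorphic to the product
bundle with the product connection \cite[Chapter II, Corollary 9.2]{KN}. It
therefore has a horizontal section, unique up to the right action of a constant.
For Lie groups, this is a standard route to the fundamental theorem of calculus.
Theorem \ref{thmMain} makes it available for loops.

\begin{theorem}
\label{thmFTC}
Let $M$ be connected and simply-connected. Let $s:M\to\LL$ and
$\alpha\in\Omega^{1}(M,\fl)$ satisfy $d\alpha=\frac12[\alpha,\alpha]^{(s)}$, and
assume that
\[
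A=(\Ad_{s})_{\ast}^{-1}(\theta_{s}-\alpha)
\]
takes values in $\fn$. Then $\alpha=\theta_{sf}$ for some $f:M\to\cN$, and the
maps with this property are exactly the $fc$ with $c\in\cN$ constant.
\end{theorem}

\begin{proof}
Let $\Psi=\cN$ act on $\LL$ by $n(q)=qn^{-1}$. This action satisfies
(\ref{pseudo}) with trivial partial action, and
$\varphi_{q}=-(\Ad_{q})_{\ast}|_{\fn}$ is injective for every $q$. On
$\cP=M\times\cN$ take the equivariant map $(x,n)\mapsto s(x)n$ and the
connection $\omega=n^{-1}An+n^{-1}dn$. By Corollary \ref{corPseudo} the torsion
is invariant. Being horizontal, it equals $\pi^{\ast}\tau$ for some
$\tau\in\Omega^{1}(M,\fl)$.

For $f:M\to\cN$, pull (\ref{split}) back by the section $e_{f}(x)=(x,f(x))$:
\[
\theta_{sf}=\tau-\varphi_{sf}(e_{f}^{\ast}\omega).
\]
Taking $f=1$ gives $\tau=\theta_{s}+\varphi_{s}(A)=\alpha$. Hence
$\theta_{sf}=\alpha$ if and only if $e_{f}$ is horizontal. Now pull
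(\ref{main1}) back by $e_{1}$:
\[
\varphi_{s}(e_{1}^{\ast}F)=d\alpha-\tfrac12[\alpha,\alpha]^{(s)}=0.
\]
Since $\varphi_{s}$ is injective, $\omega$ is flat. So a horizontal section
exists, and it is unique up to the right action of a constant in $\cN$.
\end{proof}

\section{Concluding remarks}

The proofs show what each hypothesis contributes.

\begin{enumerate}
\item The loop enters Theorem \ref{thmMain} only through $\theta$ and
(\ref{MC}). The theorem therefore holds, with the same proof, for any Lie group
action on a parallelized manifold in the sense of \cite{Parallel}. There
$\varphi_{q}(\gamma)$ is defined by applying $\theta_{q}$ to the velocity of
$\exp(t\gamma)(q)$.

\item The role of the pseudoautomorphism property is to make $T$ equivariant, so
that it becomes a bundle-valued form on $M$, and to give the expression
(\ref{dphi}).

\item Simple connectivity is used only in the last sentence of the proof of
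Theorem \ref{thmFTC}. On any connected $M$, under the remaining hypotheses, $f$
exists if and only if the holonomy $\pi_{1}(M)\to\cN$ of the flat connection
$\omega$ is trivial.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{FLMS}
D.~Fadel, E.~Loubeau, A.~J. Moreno and H.~N. S\'{a} Earp,
\emph{Flows of geometric structures}, arXiv:2211.05197.

\bibitem{Octobundle}
S.~Grigorian, \emph{$G_{2}$-structures and octonion bundles},
Adv. Math. \textbf{308} (2017), 142--207.

\bibitem{Loops}
S.~Grigorian, \emph{Smooth loops and loop bundles},
arXiv:2008.08120 (August 2020).

\bibitem{Coulomb}
S.~Grigorian, \emph{The Coulomb gauge in non-associative gauge theory},
arXiv:2303.00664.

\bibitem{Parallel}
S.~Grigorian, \emph{Algebraic structures on parallelizable manifolds},
arXiv:2403.14005.

\bibitem{Karigiannis}
S.~Karigiannis, \emph{Flows of $G_{2}$-structures, I},
Q. J. Math. \textbf{60} (2009), 487--522.

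\bibitem{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry},
Vol.~I, Interscience, New York, 1963.

\bibitem{Nesterov}
A.~I. Nesterov, \emph{Smooth loops and fiber bundles: theory of principal
$Q$-bundles}, arXiv:0806.1339.

\end{thebibliography}

\end{document}
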